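\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\bs{\boldsymbol}
\def\eps{\varepsilon}
\def\cL{\mathcal L}
\def\cQ{\mathcal Q}
\def\cN{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Moving and deforming sources]{Inverse source problems for moving and deforming bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one wave, recorded near one point for a finite time, determines finitely many extended sources which move and change shape in a known inhomogeneous anisotropic medium. We show that (1) if the temporal function is known, then the number of bodies and their shapes at every time are determined; (2) if the bodies preserve their volumes, then their temporal functions are determined as well. The speed of the bodies must be below a geometric constant. For a convex body in a homogeneous medium this constant is the wave speed, which is sharp. The results carry over to Maxwell's equations in vacuum.
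\end{abstract}

\maketitle

\section{Introduction}

Consider the wave equation in $\R^n\times\R$, $n\ge2$,
\begin{equation}\label{we}
Pu:=\partial_t^2u-\nabla\cdot(A\nabla u)+b_0\partial_tu+b\cdot\nabla u+cu=F,
\qquad u=0\ \text{ for }t<0.
\end{equation}
The coefficients are known, real, smooth, independent of $t$ and constant outside a compact set. The matrix $A$ is symmetric and positive definite. Lengths, speeds and the distance $\dist$ refer to the travel time metric $A^{-1}$, so that waves have speed one. The field is radiated by finitely many bodies which may translate, rotate and deform:
\begin{equation}\label{src}
F(x,t)=q(x,t)\sum_{k=1}^N g_k(t)\,\chi_{D_k(t)}(x),\qquad 0<t<T_0,
\end{equation}
and $F=0$ at other times. Here $\chi_D$ is the characteristic function of $D$, and $q$ is a known smooth positive function, for instance $q=1$. Let $B_R=\{|x|<R\}$ and $\Gamma_R=\partial B_R$. Our assumptions on the source are the following.
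\begin{enumerate}
\item[(A1)] Each $D_k(t)$, $0\le t\le T_0$, is the image of a smooth bounded connected open set under a smooth family of diffeomorphisms of $\R^n$. The closures $\overline{D_k(t)}$ are disjoint and lie in $B_R$. Their union $K(t)$ has connected complement.
\item[(A2)] Each temporal function $g_k$ is real and bounded. For every $t_*\in[0,T_0)$ there is an interval $(t_*,t_*+\delta)$ on which $g_k$ is continuous, has no zero, and satisfies $|g_k(t)|\le C|g_k(t')|$ for $t<t'$.
\item[(A3)] The normal velocity of $\partial K(t)$ is at most $v<1$ in absolute value.
\end{enumerate}
Condition (A2) holds for a continuous function with finitely many zeros whose modulus increases just after each zero. Thus abrupt onsets, sinusoids and the usual smooth bump functions are allowed.

We also need a John condition on the exterior of the bodies. Fix $\kappa\in(0,1]$. An \emph{escape path} for a compact set $K\subset B_R$ is a $1$-Lipschitz curve $\gamma:[0,L]\to\R^n$ such that
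\[
\gamma(L)\in\Gamma_R,\qquad \dist(\gamma(\lambda),K)\ge\kappa\lambda\quad(0\le\lambda\le L).
\]
We call $F$ \emph{$\kappa$-exposed} if, for each $t$, an escape path for $K(t)$ starts from every point of $B_R\setminus\operatorname{int}K(t)$. A convex body in a homogeneous medium is $1$-exposed: follow the outer normal rays. Every family satisfying (A1) is $\kappa$-exposed for some $\kappa>0$ which depends on the shapes but not on the speed at which they are traversed; see Remark \ref{slow}.

Let $\omega$ be any open set which meets $\Gamma_R$. The data are the values of $u$ in $\omega\times(0,T)$, and we ask two questions.
\begin{enumerate}
\item[(i)] IP1. All $g_k$ equal one known function. Find $N$ and the sets $D_k(t)$.
\item[(ii)] IP2. Each body has constant, unknown volume. Find $N$, the sets $D_k(t)$ and the functions $g_k$.
\end{enumerate}

A general time-dependent source cannot be recovered, since $P\varphi$ does not radiate when $\varphi$ has compact support. Work on moving sources has therefore dealt with points or with translates of a fixed profile. For Maxwell's equations with source $\bs J(x-\bs a(t))g(t)$, Hu, Kian, Li and Zhao \cite{HKLZ} recover the profile when the orbit is known, and the orbit when the profile is known. See \cite{HLY,LHY} for related evolution equations. Orbits of point sources are recovered in \cite{HKZ,AET,WKT}, and recently in inhomogeneous media by Qiu, Xu and Zhao \cite{QXZ}. Sources acting at discrete times along a subsonic path are treated in \cite{HOT}. For general sources, Lechleiter \cite{L} uses propagation along characteristics to find small space-time sets which carry a source with the given field. Moving obstacles are determined in \cite{S,ER}, but from infinitely many measurements. We know of no earlier uniqueness theorem for a continuously deforming source of waves, even for one convex body in a homogeneous medium.

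In this paper we prove uniqueness for IP1 and IP2 whenever $v<\kappa$ (Theorems \ref{IP1} and \ref{IP2}). No initial position or shape is given. This covers every subluminal motion of a convex body in a homogeneous medium, and every sufficiently slow motion of arbitrary smooth bodies without cavities in an arbitrary medium. In particular, the shape, the motion and the signal of a tumbling rigid body are determined simultaneously. The unknown in IP1 is a function of $n$ variables, as are the Cauchy data on a hypersurface. The problem is the hyperbolic analogue of the inverse problem of potential theory, where Novikov's theorem requires star-shaped bodies \cite{N,I}. Our bodies are homogeneous up to the factor $q$, so the results do not contain those of \cite{HKLZ} on general profiles. Stability is not addressed.

A smooth subluminal motion emits no singularities, so the shapes cannot be read from wave fronts. We argue instead at the first time when two sources with equal data differ. Unique continuation confines the difference of the fields to the union of the bodies. An energy inequality then bounds the integrals of the source difference along outgoing rays in terms of their tangential derivatives. Such a loss of derivatives is familiar in formally determined problems, where it is usually removed by \emph{assuming} angular control of the unknown, as in \cite{RS}. The new point is that no such assumption is needed here. The derivatives occur only in the thin layer between the two boundaries, and its thickness allows an integration by parts, \eqref{key}, which removes them. We also use the classical sweeping by timelike surfaces, as in \cite{S,ER}, and null frames of the kind used in general relativity \cite{CK}.

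Section \ref{sec:2} treats the direct problem and unique continuation, and Section \ref{sec:3} the energy inequality. The initial shapes are determined in Section \ref{sec:4}, and IP1 and IP2 are solved in Section \ref{sec:5}. Section \ref{sec:6} concerns electrodynamics. Section \ref{sec:7} shows that uniqueness can fail for unknown signals without the volume constraint, for bodies with cavities, and for superluminal speeds.

\section{The direct problem}\label{sec:2}

Since $F\in L^2$, problem \eqref{we} has a unique solution in $C(\R;H^1)\cap C^1(\R;L^2)$. We extend all motions smoothly to slightly negative times. Let $\ell$ be the intrinsic diameter of $\Gamma_R$ in the travel time metric. Until the end of Section \ref{sec:5} we compare two sources under the following hypothesis.
\begin{enumerate}
\item[(H)] The sources $F\ne0$ and $\tilde F$ satisfy (A1)--(A3), and $F$ is $\kappa$-exposed with $\kappa>v$. Their fields satisfy $u=\tilde u$ in $\omega\times(0,T)$, where
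\[
T>T_0+L_0,\qquad L_0:=\kappa^{-1}\diam\overline{B_R}+\ell.
\]
\end{enumerate}
We allow $\tilde N=0$, and we write $w=u-\tilde u$.

We use Tataru's theorem \cite{T} in the following form. If an $H^1_{\rm loc}$ solution of $Pw=0$, defined near a point of a smooth noncharacteristic hypersurface, vanishes on one side of it, then it vanishes near that point.

\begin{lemm}\label{sweep}
Let $z:[\lambda_1,\lambda_2]\times[t_1,t_2]\to\R^n$ be continuous, and Lipschitz in $t$ with a uniform constant less than one. Suppose that $(z(\lambda,t),t)$ never lies in $\supp Pw$, and does not lie in $\supp w$ when $\lambda=\lambda_2$ or $t\in\{t_1,t_2\}$. Then it never lies in $\supp w$.
\end{lemm}

\begin{proof}
For small $\delta$, both assumptions on the supports persist if $z$ is moved by a Euclidean distance at most $2\delta$. Extend $z$ as a constant in $t$ and mollify in $t$. For small $\delta$ this gives $z_1$ with $|z_1-z|<\delta$, such that $\partial_tz_1$ has length less than one in the metric at every $x$ with $|x-z_1|\le\delta$. Consider the tubes
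\[
Z_\lambda=\{(x,t):|x-z_1(\lambda,t)|\le\delta,\ t_1\le t\le t_2\}.
\]
Their lateral boundaries have conormals $(\xi,-\xi\cdot\partial_tz_1)$ and are therefore noncharacteristic. If some tube meets $\supp w$, let $\lambda<\lambda_2$ be the largest such parameter. Then $\supp w$ meets neither the interior nor the two ends of $Z_\lambda$. So it touches the lateral boundary from outside, contrary to Tataru's theorem.
\end{proof}

\begin{lemm}\label{conf}
Assume {\rm(H)}. Let $t_*\in[0,T_0)$, let $F=\tilde F$ for $t<t_*$, and put $K_*=K(t_*)\cup\tilde K(t_*)$. Suppose that an escape path for $K_*$ starts at $p\in\partial K_*$, and that near $p$ each of $K(t_*)$, $\tilde K(t_*)$ is either empty or equal to $K_*$. Then, near $(p,t_*)$,
\[
\supp w\subset\{(x,t):t\ge t_*,\ x\in K(t)\cup\tilde K(t)\}.
\]
\end{lemm}

\begin{proof}
We have $w=0$ for $t<t_*$, and by (A3)
\begin{equation}\label{cone}
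\supp Pw\subset\{(x,t):x\in B_R,\ \dist(x,K_*)\le v(t-t_*)\}.
\end{equation}
Choose $\vartheta<1$ with $\vartheta\kappa>v$ and $T>T_0+L_0/\vartheta$. Continue the escape path along $\Gamma_R$ to a point of $\omega$. This gives a $1$-Lipschitz curve $\gamma:[0,L]\to\R^n$ with $L\le L_0$. For any $\lambda_1\in(0,L)$ apply Lemma \ref{sweep} to
\[
z(\lambda,t)=\gamma\big(\max\{\lambda,\vartheta(t-t_*)\}\big),\qquad
\lambda_1\le\lambda\le L,\quad t_*-1\le t\le t_*+L/\vartheta.
\]
These curves avoid the set in \eqref{cone}, because $\vartheta\kappa>v$. For $\lambda=L$, and at the final time, they lie in $\omega\times(-\infty,T)$. Hence
\begin{equation}\label{seg}
(\gamma(\lambda),t)\notin\supp w\qquad\text{for }0<\lambda<L,\quad t\le t_*+\lambda/\vartheta.
\end{equation}

Let $\rho(x,t)$ be the signed distance, positive outside, to the boundary of any body of either source which contains $p$ in its closure at time $t_*$. For small $\lambda$ put $V=\vartheta(\gamma(\lambda)-p)/\lambda$. The length of $V$ at $p$ is at most $\vartheta+O(\lambda)$. Since $\rho(\gamma(\lambda),t_*)\ge\kappa\lambda$, we have
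\[
V\cdot\nabla\rho(p,t_*)\ge\vartheta\kappa-O(\lambda),\qquad |\partial_t\rho(p,t_*)|\le v.
\]
So there is a neighbourhood $\cN$ of $(p,t_*)$, meeting no other body, on which for all small $\lambda$ the length of $V$ is at most $(1+\vartheta)/2$ and $V\cdot\nabla\rho>|\partial_t\rho|$. Fix $\lambda$ so small that $\cN$ contains the cone $\{(p+\eta V,t):|t-t_*|\le\eta\le\tau\}$, where $\tau=\lambda/\vartheta$.

Let $(x',t')$ be close to $(p,t_*)$, with $t'\ge t_*$ and $x'\notin K(t')\cup\tilde K(t')$. Consider
\[
z(\eta,t)=x'+\max\{\eta,|t-t'|\}V,\qquad 0\le\eta\le\tau,\quad|t-t'|\le\tau.
\]
Each $\rho$ is nondecreasing on the segment from $(x',t')$ to $(z(\eta,t),t)$, so these curves avoid the bodies. If $\eta=\tau$ or $|t-t'|=\tau$, then $(z,t)$ is close to the segment $\{\gamma(\lambda)\}\times[t_*-\tau,t_*+\tau]$, which misses $\supp w$ by \eqref{seg}. Lemma \ref{sweep} gives $(x',t')\notin\supp w$.
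\end{proof}

\section{An energy inequality near a moving boundary}\label{sec:3}

Fix one moving body $\tilde D(t)$, and translate the time under consideration to $t=0$. Put $S=\partial\tilde D(0)$. Everything below takes place in a small neighbourhood of $S\times\{0\}$.

\subsection{A null frame}
Let $\rho(x,\tau)$ be the signed distance to $\partial\tilde D(\tau)$, positive outside. Since $|\partial_\tau\rho|<1$, the equations
\[
\rho(x,s)=t-s,\qquad \rho(x,r)=r-t
\]
define smooth functions $s(x,t)$ and $r(x,t)$. The body is $\{t<s\}$, and $s=r=t$ on its boundary. The covectors $ds$ and $dr$ are null, being positive multiples of $dt-d_x\rho(x,s)$ and $dt+d_x\rho(x,r)$. The corresponding null vector fields
\[
Y=\partial_t+A\nabla\rho(x,s),\qquad X=\partial_t-A\nabla\rho(x,r)
\]
satisfy $Ys=Xr=0$, $Xt=Yt=1$ and $Xs>0$.

Identify the surfaces $\partial\tilde D(\tau)$ smoothly with $S$, and extend the resulting coordinate $y\in S$ as a constant along $Y$. Then $(s,t,y)$ are coordinates in which $Y=\partial/\partial t$. We fix a Riemannian metric on $S$, with measure $dy$, gradient $\nabla_S$ and Laplacian $\Delta_S$. Integrals are taken with respect to $ds\,dt\,dy$.

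Let $H=\ker ds\cap\ker dr$. This is the spacelike orthogonal complement of $X$ and $Y$ for the Lorentzian metric $-dt^2+A^{-1}$, and we give it the induced metric. Write $\zeta'$ for the restriction of a covector $\zeta$ to $H$, and $d'f=(df)'$. The quadratic form of the principal part of $P$ is
\begin{equation}\label{symb}
\mu\,\zeta(X)\zeta(Y)-|\zeta'|^2,\qquad \mu=1+|d't|^2,
\end{equation}
where the value of $\mu$ is found by taking $\zeta=dt$. On the boundary of the body, $H$ is the tangent space of $\partial\tilde D(t)$. Therefore
\begin{equation}\label{dt}
|d't|\le C|t-s|.
\end{equation}

Put $f=w/q$. Let $\operatorname{div}'$ be minus the formal adjoint of $d'$. By \eqref{symb}, $q^{-1}Pw$ equals $\mu YXf-\operatorname{div}'d'f$ up to terms of order at most one. The term containing $Yf$ can be absorbed by setting $W=Xf+\alpha f$ with a suitable smooth $\alpha$. Put $\xi=d'f$, and fix a connection $\nabla$ on $H^*$. If $Z$ is a section of $H$, then $[X,Z]$ is tangent to the level sets of $r$, and so lies in $\R X\oplus H$. Hence the three expressions
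\[
\mu YW-\operatorname{div}'\xi-q^{-1}Pw,\qquad \nabla_X\xi-d'W,\qquad Xf
\]
are linear combinations of $W,\xi,f$ with smooth coefficients. In other words, $\bs U=(W,\xi,f)\in L^2_{\rm loc}$ solves a first order system
\begin{equation}\label{sys}
\cL\bs U=(q^{-1}Pw)\,\bs e,\qquad \bs e=(1,0,0),
\end{equation}
on the bundle $\R\oplus H^*\oplus\R$. Its symbol is the symmetric map
\[
\sigma(\zeta)(W,\xi,f)=\big(\mu\zeta(Y)W-\langle\zeta',\xi\rangle,\ \ \zeta(X)\xi-W\zeta',\ \ \zeta(X)f\big),
\]
in the sense that $\cL(\varphi\bs V)=\varphi\cL\bs V+\sigma(d\varphi)\bs V$ for scalar $\varphi$. We have $\sigma(ds)\ge0$, and $\sigma(dt)$ is positive definite, since its quadratic form is $W^2+|\xi-Wd't|^2+f^2$. With $\bs n=(1,d't,0)$ we record
\begin{equation}\label{alg}
\sigma(dt)\bs n=\bs e,\qquad \sigma(ds)\bs e=0,\qquad \sigma(ds)\bs n=(0,(Xs)\,d't,0).
\end{equation}

\subsection{The inequality}
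Let $h(s,y)$ be smooth with $h(0,y)=0$ and $\partial_sh>0$. Put
\[
m=\max\{s,h\},\qquad \cQ=\{0\le t\le m(s,y)\}.
\]
Note that $s\ge0$ on $\cQ$.

\begin{lemm}\label{en}
Let $\theta$ be smooth on an open set $\cN$, with $\sigma(d\theta)\ge0$. Suppose that $\cQ_\eps=\cQ\cap\cN\cap\{\theta<\eps\}$ is relatively compact in $\cN$ for small $\eps>0$. Let $\bs U$ and $\cL\bs U$ belong to $L^2_{\rm loc}(\cN)$, with $\supp\bs U\subset\cQ$. Let $\bs V$ be Lipschitz on $\cN$ and vanish on $\cQ\cap\{t=0\}$. Then for small $\eps$, with $C$ independent of $\eps$,
\[
\int_{\cQ_\eps\cap\{t=m\}}e^{-t/\eps}\,\sigma(dt-dm)\bs V\cdot\bs V\,ds\,dy
\le C\eps\int_{\cQ_\eps}|\cL(\bs U-\bs V)|^2.
\]
\end{lemm}

\begin{proof}
The operator $M=\cL+\cL^*$ has order zero. Let $\eta=e^{-t/\eps}\varphi(\theta)$, where $\varphi$ is smooth and nonincreasing, $0\le\varphi\le1$, and $\varphi=0$ on $[\eps,\infty)$. Consider the symmetric bilinear form
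\[
\mathcal B(\bs U_1,\bs U_2)=\int_{\cQ\cap\cN}\eta\,(\cL\bs U_1\cdot\bs U_2+\bs U_1\cdot\cL\bs U_2)+(\sigma(d\eta)-\eta M)\bs U_1\cdot\bs U_2.
\]
For smooth sections the integrand is a divergence. If $\bs U_1=\bs U$, the integral may be extended over $\cN$, and $\eta\bs U$ has compact support there. By Friedrichs' lemma \cite{F}, there are smooth $\bs U_j$ with $\bs U_j\to\bs U$ and $\cL\bs U_j\to\cL\bs U$ in $L^2_{\rm loc}$. It follows that $\mathcal B(\bs U,\bs U)=\mathcal B(\bs U,\bs V)=0$. So for $\bs Z=\bs U-\bs V$ the divergence theorem gives
\[
\mathcal B(\bs Z,\bs Z)=\mathcal B(\bs V,\bs V)=\int_{\cQ_\eps\cap\{t=m\}}\eta\,\sigma(dt-dm)\bs V\cdot\bs V\,ds\,dy.
\]
On the other hand, $\sigma(d\eta)\le-\eps^{-1}\eta\,\sigma(dt)\le-c_0\eps^{-1}\eta$ for some $c_0>0$. Thus, for small $\eps$,
\[
\mathcal B(\bs Z,\bs Z)\le\int_{\cQ_\eps}\eta\big(2|\cL\bs Z||\bs Z|+(C-c_0/\eps)|\bs Z|^2\big)\le C\eps\int_{\cQ_\eps}|\cL\bs Z|^2.
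\]
Now let $\varphi$ increase to the characteristic function of $(-\infty,\eps)$.
\end{proof}

\section{Determination of the initial shapes}\label{sec:4}

We first show that every piece of a body radiates when it is switched on.

\begin{lemm}\label{onset}
Let $\tilde D(t)$ be a moving body and $p\in\partial\tilde D(0)$. Let $g$ satisfy {\rm(A2)} and vanish for $t<0$. Then no $H^1$ solution of $Pw=qg\chi_{\tilde D(t)}$ near $(p,0)$ is supported in $\{t\ge0,\ x\in\overline{\tilde D(t)}\}$.
\end{lemm}

\begin{proof}
Suppose that $w$ is such a solution. Use Section \ref{sec:3} with $h=s$ and local coordinates $y$ centred at $p$. Take $\theta=s+t+|y|^2$. Then $\sigma(d\theta)$ is positive definite near $(p,0)$. Put $G(t)=\int_0^tg$ and $\bs V=G(t)\bs n$. By \eqref{sys} and \eqref{alg}, $\cL(\bs V-\bs U)=G\,\cL\bs n$ in $\cQ$. On $\{t=s\}$ we have $\bs V=G\bs e$ and $\sigma(dt-ds)\bs V\cdot\bs V=G^2$.

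Let $E_\eps=\{(t,y):t\ge0,\ 2t+|y|^2<\eps\}$. Since $t<\eps$ on $\cQ_\eps$, Lemma \ref{en} gives
\[
\int_{E_\eps}G^2\,dt\,dy\le C\eps\int_{\cQ_\eps}G^2\le C\eps^2\int_{E_\eps}G^2\,dt\,dy.
\]
Hence $G=0$ near $t=0$, contrary to (A2).
\end{proof}

\begin{theo}\label{init}
Assume {\rm(H)}. Then $N=\tilde N$ and, after relabelling, $D_k(0)=\tilde D_k(0)$ for all $k$.
\end{theo}

\begin{proof}
Write $K=K(0)$ and $\tilde K=\tilde K(0)$. By Lemmas \ref{conf} and \ref{onset}, no escape path for $K\cup\tilde K$ starts at a point of $\partial K\setminus\tilde K$ or of $\partial\tilde K\setminus K$.

Suppose that there is a point in $\operatorname{int}\tilde K\setminus K$. Let $\gamma$ be an escape path for $K$ starting there, and let $\lambda_1$ minimize
\[
\lambda\mapsto\dist(\gamma(\lambda),\tilde K)-\kappa\lambda.
\]
This function is strictly decreasing while $\gamma(\lambda)\in\operatorname{int}\tilde K$. So its minimum is negative, and $z=\gamma(\lambda_1)\notin\operatorname{int}\tilde K$. Thus
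\[
\delta:=\dist(z,\tilde K)<\kappa\lambda_1\le\dist(z,K).
\]
A point $p\in\tilde K$ nearest to $z$ therefore lies in $\partial\tilde K\setminus K$. Go from $p$ to $z$ along a minimizing geodesic, and then follow $\gamma$. On the geodesic, the distance to $K\cup\tilde K$ equals the arclength. For $\lambda\ge\lambda_1$, the point $\gamma(\lambda)$ is reached at parameter $\delta+\lambda-\lambda_1\le\lambda$, and
\[
\dist(\gamma(\lambda),\tilde K)\ge\delta+\kappa(\lambda-\lambda_1),\qquad \dist(\gamma(\lambda),K)\ge\kappa\lambda.
\]
This is an escape path for $K\cup\tilde K$, which is impossible. Hence $\tilde K\subset K$.

If $\tilde K\ne K$, then the connected set $\R^n\setminus\tilde K$ meets both $K$ and its complement. So it contains a point of $\partial K$. An escape path for $K=K\cup\tilde K$ starts there, which is again impossible. Thus $K=\tilde K$, and the bodies are the components of its interior.
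\end{proof}

\section{Determination of the motion and the temporal functions}\label{sec:5}

Assume (H), and label the bodies as in Theorem \ref{init}. Let $t_*\in[0,T_0]$ be the largest time such that, for all $k$, we have $D_k=\tilde D_k$ on $[0,t_*]$ and $g_k=\tilde g_k$ almost everywhere on $(0,t_*)$. We must show that $t_*=T_0$.

Suppose that $t_*<T_0$. Fix $k$, omit it from the notation, and translate $t_*$ to $0$. Apply Lemma \ref{conf} at each point of the compact set $S=\partial D(0)=\partial\tilde D(0)$. Near $S\times\{0\}$ we obtain
\begin{equation}\label{loc}
\begin{gathered}
q^{-1}Pw=g\chi_{D(t)}-\tilde g\chi_{\tilde D(t)}\quad\text{for }t>0,\\
\supp w\subset\big\{t\ge0,\ x\in\overline{D(t)\cup\tilde D(t)}\big\}.
\end{gathered}
\end{equation}
From now on we use only \eqref{loc}, which is symmetric in the two sources. Changing the signs of $w,g,\tilde g$ if necessary, we assume that $g>0$ for small $t>0$.

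Use the coordinates of Section \ref{sec:3} attached to $\tilde D$. Let $\rho_1$ be the signed distance to $\partial D(t)$. It coincides with $\rho$ at time zero. So at $s=t=0$ we have
\[
Y\rho_1=1+\partial_t\rho_1>0,\qquad \partial\rho_1/\partial s=-(1+\partial_\tau\rho)<0,
\]
where $\partial_t\rho_1$ is taken at fixed $x$. Consequently the body $D$ is given by $\{t<h(s,y)\}$, where $h$ is smooth, $h(0,y)=0$ and $\partial_sh>0$. By \eqref{loc}, $\supp w\subset\cQ$.

Let $G(t)=\int_0^tg$ and $\tilde G(t)=\int_0^t\tilde g$ for $t\ge0$, and let both vanish for $t<0$. Define
\[
\Lambda=G-\tilde G,\qquad \beta(s,y)=G(h(s,y))-G(s),\qquad I(s,y)=\beta(s,y)+\Lambda(s).
\]
Thus $I=G(h)-\tilde G(s)$ is the integral of the source difference along the outgoing ray labelled $(s,y)$. We write $\|\cdot\|$ for the norm of $L^2((0,\eps)\times S)$. Constants may depend on the two sources, but not on $\eps$.

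\begin{lemm}\label{main}
For all small $\eps>0$ we have $\|I\|^2\le C\eps\|\Lambda\|^2$.
\end{lemm}

\begin{proof}
We apply Lemma \ref{en} with $\theta=s$. Then $t\le C\eps$ on $\cQ_\eps$. Take
\[
\bs V=\Phi\,\bs n-\Lambda(s)\chi_{\{t>s\}}\,(0,d't,0),\qquad
\Phi=G(\min\{t,h\})-\tilde G(\min\{t,s\}).
\]
This section is Lipschitz, because $d't=0$ on $\{t=s\}$. It vanishes on $\cQ\cap\{t=0\}$. Divide $\cQ$ into three regions. By \eqref{sys}, \eqref{alg} and \eqref{loc}, the residual $\bs R=\cL(\bs V-\bs U)$ is as follows.
\begin{enumerate}
\item[(a)] For $t<\min\{s,h\}$ we have $\bs V=\Lambda(t)\bs n$ and $\bs R=\Lambda(t)\cL\bs n$.
\item[(b)] For $h<t<s$ we have $\bs V=\Phi\bs n$ with $\Phi=\Lambda(t)-(G(t)-G(h))$, and
\[
\bs R=\Phi\,\cL\bs n+g(h)\,\sigma(dh)\bs n.
\]
\item[(c)] For $s<t<h$ we have $\bs V=(G(t)-G(s))\bs n+\Lambda(s)\bs e$, and
\[
\bs R=(G(t)-G(s))\cL\bs n+\Lambda(s)\cL\bs e-g(s)\,\sigma(ds)\bs n.
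\]
\end{enumerate}
In (b) and (c) the differences of values of $G$ are at most $|\beta|$. Since $Yh=0$ and $d's=0$, it follows from \eqref{dt} and \eqref{alg} that
\[
|\sigma(dh)\bs n|\le C(|t-s|+|\nabla_Sh|),\qquad |\sigma(ds)\bs n|\le C|t-s|.
\]
Moreover, (A2) gives
\begin{equation}\label{mono}
g(\min\{s,h\})\,|h-s|\le C|\beta|.
\end{equation}
Hence throughout $\cQ_\eps$
\[
|\bs R|\le C\big(|\Lambda(\min\{t,s\})|+|\beta|\big)+C\,g(h)\,|\nabla_Sh|\,\chi_{\{h<t<s\}}.
\]

The last term is the only one which contains a derivative of $h$. Fix $s\in(0,\eps)$, and write $\beta_\pm=\max\{\pm\beta,0\}$. We have $\nabla_S(\beta_-^2)=-2\beta_-g(h)\nabla_Sh$. Using \eqref{mono} and integrating by parts on the closed manifold $S$, we find
\begin{equation}\label{key}
\begin{aligned}
\int_S(s-h)_+\,g(h)^2|\nabla_Sh|^2\,dy
&\le C\int_S\beta_-\,g(h)\,|\nabla_Sh|^2\,dy\\
&=\frac C2\int_S\beta_-^2\,\Delta_Sh\,dy\le C'\int_S\beta^2\,dy.
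\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{res}
\int_{\cQ_\eps}|\bs R|^2\le C\big(\|\Lambda\|^2+\|\beta\|^2\big).
\end{equation}

On $\{t=m\}$ we have $\bs V=(I,\beta_+d't,0)$, and $|d't|\le C\eps$. Since $Y(t-m)=1$ and $\mu\ge1$,
\[
\sigma(dt-dm)\bs V\cdot\bs V\ge I^2-C\eps|I||\beta|-C\eps^2\beta^2\ge\tfrac12I^2-C\eps^2\beta^2.
\]
The weight $e^{-t/\eps}$ lies between a positive constant and $1$. So Lemma \ref{en} and \eqref{res} yield $\|I\|^2\le C\eps(\|\Lambda\|^2+\|\beta\|^2)$. Finally $\|\beta\|\le\|I\|+\|\Lambda\|$, and the lemma follows for small $\eps$.
\end{proof}

\subsection{Uniqueness for IP1}

\begin{theo}\label{IP1}
Assume {\rm(H)}, and suppose that all temporal functions of $F$ and $\tilde F$ are equal to one function. Then $N=\tilde N$ and, after relabelling, $D_k(t)=\tilde D_k(t)$ for all $k$ and all $t\in[0,T_0]$.
\end{theo}

\begin{proof}
Suppose that $t_*<T_0$. Here $\Lambda=0$, so Lemma \ref{main} gives $\beta=I=0$ for $0<s<\eps$. Since $G$ is strictly increasing for small $t>0$, this means that $h(s,y)=s$. So $D(t)=\tilde D(t)$ for small $t>0$. This holds for each of the finitely many $k$, contrary to the definition of $t_*$.
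\end{proof}

\subsection{Uniqueness for IP2}

\begin{theo}\label{IP2}
Assume {\rm(H)}, and suppose that each body of $F$ and of $\tilde F$ has Lebesgue measure independent of $t$. Then $N=\tilde N$ and, after relabelling, $D_k(t)=\tilde D_k(t)$ on $[0,T_0]$ and $g_k=\tilde g_k$ almost everywhere, for all $k$.
\end{theo}

\begin{proof}
Suppose that $t_*<T_0$. For small $\tau>0$, the slice $\{t=\tau\}$ has coordinates $(s,y)$, in which
\[
\tilde D(\tau)=\{s>\tau\},\qquad D(\tau)=\{h(s,y)>\tau\}.
\]
Since $\partial_sh$ is bounded above and below by positive constants, the volumes of $D(\tau)\setminus\tilde D(\tau)$ and $\tilde D(\tau)\setminus D(\tau)$ are comparable to $\int_S(h(\tau,y)-\tau)_+dy$ and $\int_S(\tau-h(\tau,y))_+dy$, respectively. These two volumes are equal. By (A2) and \eqref{mono}, for small $s>0$,
\[
\int_S\beta_-\,dy\le Cg(s)\int_S(s-h)_+\,dy\le Cg(s)\int_S(h-s)_+\,dy\le C\int_S\beta_+\,dy.
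\]
If $\Lambda(s)>0$, then $\beta_+\le|I|$. In that case
\[
\Lambda(s)\int_Sdy=\int_S(I-\beta)\,dy\le\int_S(|I|+\beta_-)\,dy\le C\int_S|I|\,dy.
\]
Together with Lemma \ref{main}, this proves
\begin{equation}\label{plus}
\|\Lambda_+\|^2\le C\eps\|\Lambda\|^2.
\end{equation}

If $\tilde g<0$ for small $t>0$, then $\Lambda>0$ there, and \eqref{plus} is impossible for small $\eps$. So $\tilde g>0$ for small $t>0$. We may therefore interchange the two bodies and repeat the argument, in the coordinates attached to $D$. This replaces $\Lambda$ by $-\Lambda$ and gives $\|\Lambda_-\|^2\le C\eps\|\Lambda\|^2$. Adding this to \eqref{plus}, we get $\Lambda=0$ on $(0,\eps)$ for small $\eps$. Thus $g=\tilde g$ there, and the proof ends as for Theorem \ref{IP1}.
\end{proof}

\begin{rema}\label{slow}
\rm Any family satisfying (A1) is $\kappa$-exposed for some $\kappa>0$. Indeed, there is $\delta_0>0$, independent of $t$, such that the outer normal geodesics of $K(t)$ stay in $B_R$ and realize the distance to $K(t)$ up to length $\delta_0$. By connectedness of the exterior and compactness, there are also $L_1,\delta_1>0$, independent of $t$, with the following property. Every point of $\overline{B_R}$ at distance at least $\delta_0$ from $K(t)$ is joined to $\Gamma_R$ by a path of length at most $L_1$ which stays at distance at least $\delta_1$ from $K(t)$. So one can take $\kappa=\min\{1,\delta_1/(\delta_0+L_1)\}$. We do not know whether the condition $v<\kappa$ can be weakened to $v<1$ for all shapes.
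\end{rema}

\section{Moving and deforming sources in electrodynamics}\label{sec:6}

Let $n=3$, $P=\partial_t^2-\Delta$ and $q=1$. Consider
\begin{equation}\label{max}
\partial_t^2\bs E+\nabla\times(\nabla\times\bs E)=\bs F,\qquad \bs E=0\ \text{ for }t<0,
\end{equation}
with a source of one of the two types
\[
\bs F=\nabla\times(\bs mF)\qquad\text{or}\qquad\bs F=\bs mF.
\]
Here $F$ is as in \eqref{src} and $\bs m$ is a constant unit vector. The first type is divergence free, as in \cite{HKLZ}, and describes uniformly magnetized bodies. We use the data of \cite{HKLZ}. Let $\Gamma\subset\Gamma_R$ be nonempty and relatively open, and let $\bs\nu$ be the unit normal. Traces are understood as distributions in time.

\begin{theo}\label{EM}
Let $F\ne0$ and $\tilde F$ satisfy {\rm(A1)--(A3)}, and let $F$ be $\kappa$-exposed with $\kappa>v$. Let $\bs E,\tilde{\bs E}$ be the fields of the sources of the same type built from $(\bs m,F)$ and $(\tilde{\bs m},\tilde F)$. Suppose that
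\[
\bs E\times\bs\nu=\tilde{\bs E}\times\bs\nu\quad\text{on }\Gamma\times(0,T),\qquad T>T_0+2R.
\]
If every body has constant volume, then $(\tilde{\bs m},\tilde F)=\pm(\bs m,F)$. If instead $\bs m=\tilde{\bs m}$ and all temporal functions coincide, then $F=\tilde F$.
\end{theo}

\begin{proof}
Let $u$ solve \eqref{we}. For the first type, $\bs E=\nabla\times(\bs mu)$, and we put $\bs{\mathcal E}=\bs E$. For the second type, substitution in \eqref{max} shows that $\partial_t^2\bs E=\bs m\,\partial_t^2u-\nabla\nabla\cdot(\bs mu)$. We then put $\bs{\mathcal E}=-\partial_t^2\bs E$, which equals $\nabla\times\nabla\times(\bs mu)$ away from the bodies.

By Huygens' principle, $u$ and $\tilde u$ vanish near $\Gamma_R$ unless $0<t<T_0+2R$. So the tangential traces of $\bs{\mathcal E}$ and $\tilde{\bs{\mathcal E}}$ agree on $\Gamma\times\R$. Take the Fourier transform in time, with kernel $e^{ikt}$, $k>0$. The transformed fields are radiating solutions of the time-harmonic Maxwell system outside a smaller ball, and are analytic near $\Gamma_R$. Their tangential traces thus agree on all of $\Gamma_R$. By uniqueness for the exterior Maxwell problem \cite{CoK}, their far fields agree.

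Let $u_\infty$ and $\tilde u_\infty$ be the far fields of the transforms of $u$ and $\tilde u$. For both types we obtain
\begin{equation}\label{far}
u_\infty(\hat x,k)\,\hat x\times\bs m=\tilde u_\infty(\hat x,k)\,\hat x\times\tilde{\bs m},\qquad|\hat x|=1,\ k>0.
\end{equation}
Suppose that $\bs m$ and $\tilde{\bs m}$ are not parallel. Then the two cross products are independent for almost every $\hat x$, so $u_\infty=0$. By Rellich's lemma, $u=0$ near $\Gamma_R$ for all times. This contradicts Theorem \ref{init} applied to $F$ and the zero source.

Hence $\tilde{\bs m}=\pm\bs m$. Now \eqref{far} and Rellich's lemma give $\tilde u=\pm u$ near $\Gamma_R$ for all times. Apply Theorem \ref{IP2} or Theorem \ref{IP1} to $F$ and $\pm\tilde F$.
\end{proof}

\begin{rema}
\rm The edges of the bodies may be blurred. Replace $F$ and $\tilde F$ by their spatial convolutions with a known nonzero $\psi\in C_c^\infty(\R^3)$, still supported in $B_R$. Both sides of \eqref{far} are multiplied by $\hat\psi(k\hat x)$, which is nonzero almost everywhere. So Theorem \ref{EM} remains true. For $D(t)=D+\bs a(t)$, the first type then has the form $\bs J(x-\bs a(t))g(t)$ with $\bs J$ smooth and divergence free.
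\end{rema}

\section{Examples of non-uniqueness}\label{sec:7}

Again let $n=3$ and $P=\partial_t^2-\Delta$. In this section $r=|x|$.

\begin{theo}
In each of the following cases there are two different sources \eqref{src}, with $N=1$ and the same initial body, whose fields agree outside $B_3$ for all times.
\begin{enumerate}
\item[(a)] The bodies are balls which move arbitrarily slowly, $q=1$, and the temporal functions are smooth and positive. One of the balls is at rest.
\item[(b)] The bodies are spherical shells which move arbitrarily slowly, and both temporal functions equal $1$.
\item[(c)] The bodies are balls with speed at most $1+\eps$, for any given $\eps>0$, and both temporal functions equal $1$.
\end{enumerate}
In {\rm(b)} and {\rm(c)} we take $q=1/r$ for $r\ge1/2$.
\end{theo}

\begin{proof}
(a) Let $0\ne\phi\in C_c^\infty(2,3)$ and $\psi(\tau)=-\tau^3/12+\eps\phi(\tau)$. For $\eps=0$, the left side of
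\[
\psi(t+a)-\psi(t-a)-a\big(\psi'(t+a)+\psi'(t-a)\big)=\tfrac13
\]
equals $a^3/3$. So for small $\eps$ this equation defines a smooth function $a(t)$, close to $1$ with all derivatives. We have $a\not\equiv1$ for $\eps\ne0$, since $\phi\not\equiv\phi'$. Put $G(t)=-\psi'(t+a(t))-\psi'(t-a(t))$, and define
\[
U_\eps=G(t)+\frac{\psi(t+r)-\psi(t-r)}r\quad\text{for }r<a(t),\qquad U_\eps=\frac1{3r}\quad\text{for }r\ge a(t).
\]
Both $rU_\eps$ and $\partial_r(rU_\eps)$ are continuous at $r=a(t)$. Hence $U_\eps$ is $C^1$ and $PU_\eps=G''(t)\chi_{\{r<a(t)\}}$. Here $G''$ is close to $1$, and equals $1$ when $\eps=0$. The function $U_\eps-U_0$ has compact support in $B_2\times(0,5)$. So it is the field of the difference of the two sources, with $T_0=5$.

(b), (c) Let $\phi\ge0$ be smooth, nonzero, small in $C^1$, and supported close to $0$. Put $\phi_j(t)=\phi(t-j)$ and $T_0=4$. For (b) take the shells
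\[
D^\pm(t)=\{1\pm(\phi_1+\phi_3)<r<2\pm\phi_2\}.
\]
For (c) take the balls of radii $a(t)\pm(\phi_2-\phi_1-\phi_3)$. Here $a$ is smooth, $1\le a\le2$, $|a'|\le1+\eps/2$, and $a=1$ on the supports of $\phi_1,\phi_3$, while $a=2$ on the support of $\phi_2$.

In both cases the odd extension in $r$ of $r(F^+-F^-)$ is the same signed sum of six translates of the characteristic function of $\{(r,t):|r|<\phi(t)\}$. The translates with sign $+$ are centred at $(2,2)$, $(-1,1)$, $(-1,3)$. Those with sign $-$ are centred at $(-2,2)$, $(1,1)$, $(1,3)$. In each group $t-r$ takes the values $0,2,4$. So the sum has integral zero over every line $t-r=\text{const}$. By d'Alembert's formula, $r(u^+-u^-)=0$ for $r\ge3$.
\end{proof}

\end{document}
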